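# A short proof that linear symplectic four-tori are filled by one ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latschev, McDuff and Schlenk proved that every four-torus with a linear symplectic form admits a full filling by one symplectic ball. We give a short proof that treats all such tori at once. The ball comes from a single theta function, found by counting Taylor coefficients. The proof uses no numerical criterion for Kähler or ample classes, no blow-ups and no pseudoholomorphic curve theory.

## 1. Introduction

Let $V$ be a real vector space of dimension four, $\Lambda\subset V$ a lattice, and $X=V/\Lambda$. We regard constant 2-forms on $V$ as forms on $X$ and put $\operatorname{Vol}(X,\omega)=\frac12\left|\int_X\omega\wedge\omega\right|$. The ball
$$B(a)=\{z\in\mathbb C^2:\pi|z|^2<a\},$$
with the form $\omega_0=\sum dx_j\wedge dy_j$, has volume $a^2/2$.

**Theorem** ([LMS, Theorem 1.1]). *Let $\omega$ be any constant symplectic form on $X$. If $a^2/2<\operatorname{Vol}(X,\omega)$, then $B(a)$ embeds symplectically into $(X,\omega)$. In other words, $(X,\omega)$ admits a full filling by one ball.*

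### Previous proofs

The original proof [LMS] has three cases.

- Irrational tori are handled with the Buchdahl–Lamari description of the Kähler cone of a surface [Bu, La].
- Most rational tori are handled by inflation, following Biran [Bi]. This rests on Seiberg–Witten theory.
- The product of two equal 2-tori needs a separate explicit construction.

The simplest proof I know of is that of Entov and Verbitsky [EV1], which also covers several balls and all dimensions. They perturb a compatible complex structure to one that is only tamed by $\omega$ and has no proper subvarieties of positive dimension. They then use Kodaira–Spencer stability, the Demailly–Păun theorem [DP] on the blow-up, and the blow-down construction of McDuff and Polterovich [MP]. The essential existence statement comes from [DP], whose proof uses Yau's solution of the complex Monge–Ampère equation. In dimension four one can use the Buchdahl–Lamari theorem instead.

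### What is new

The contribution is a proof that needs none of these existence theorems. We perturb the *form* as well as the complex structure. We approximate $\omega$ by $t\alpha$, where $\alpha$ is a primitive integral form of large volume $N$. For a generic complex structure compatible with $\alpha$, we then argue as follows.

1. There are $N$ explicit independent theta series. Some combination $\theta$ therefore vanishes to order $m\approx\sqrt{2N}$ at the origin. Its zero divisor has no multiple component, because $\alpha$ is primitive.
2. Three translates of $\theta$ give an explicit potential, which produces balls of every capacity below $m-1$.
3. Thus we miss the volume bound $\sqrt{2N}$ by a bounded amount. This loss disappears after multiplication by $t\to0$.

There is no case distinction, and the only inputs are the textbook facts in Section 2. The argument also works for several balls (Section 6). Unlike [EV1], it is specific to dimension four.

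### Credit

The use of a nearby complex structure that is merely tamed comes from [EV1]. Lemma 1 assembles classical facts about abelian surfaces [GH, §2.6].

Steffens [St, Proposition 1] proved by a different method that the ample generator $L$ on a surface of Picard number one has Seshadri constant at least $\lfloor\sqrt{L^2}\rfloor$ at a very general point. That estimate motivates steps 1 and 2, but we do not use it. It is noted in [LMS] that it fills a dense set of tori, and that there is no obvious way to pass from a dense set to its limits. We can pass to the limit because our complex structures converge along with the forms.

Gluing potentials by a regularized maximum is a standard device. It is used to embed balls and other domains in [WN, EV2].

## 2. Conventions and standard facts

All complex structures $J$ are linear. A 2-form $\beta$ *tames* $J$ if $\beta(\xi,J\xi)>0$ for all $\xi\ne0$. This implies that $\beta$ is nondegenerate, and it is an open condition on the pair $(\beta,J)$. If $\beta$ is also $J$-invariant, then $\beta$ and $J$ are *compatible*.

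A constant 2-form is *integral* if it takes integer values on $\Lambda\times\Lambda$. It is *primitive* if, in addition, it is not $k$ times an integral form for any integer $k\ge2$.

We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$, so that $dd^c|z|^2=\omega_0/\pi$. A smooth function $f$ is *plurisubharmonic* (psh) if $dd^cf\ge0$.

**(F1) Linear algebra** [MS, Chapter 2]. Every constant symplectic form $\beta$ has a compatible complex structure. If constant forms $\beta_k$ converge to $\beta$, then for large $k$ there are linear maps $A_k\to\mathrm{id}$ with $A_k^*\beta=\beta_k$. To find them, apply the symplectic Gram–Schmidt process for $\beta_k$ to a symplectic basis for $\beta$.

**(F2) Moser's theorem** [MS, §3.2]. On a closed manifold, the forms in a smooth path of cohomologous symplectic forms are all symplectomorphic.

**(F3) Convexity.** If $F$ is smooth, convex and nondecreasing in each variable, and $f_1,\dots,f_n$ are smooth and psh, then $F(f_1,\dots,f_n)$ is psh. This follows from the chain rule.

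**(F4) Divisors** [GH, §§0.2, 0.4, 1.1]. Let $s\not\equiv0$ be a holomorphic section of a Hermitian holomorphic line bundle on a compact complex surface. Its zero divisor is a finite sum $\sum n_iC_i$ of irreducible curves, with $n_i\ge1$. Integration over $C_i$ defines an integral homology class, and $\sum n_i[C_i]$ is Poincaré dual to the class of the Chern form. If all $n_i$ equal $1$, the points where $s$ vanishes to order at least two are isolated.

## 3. A theta function with a zero of high order

**Lemma 1.** *Let $\alpha$ be a primitive integral symplectic form, and put $N=\operatorname{Vol}(X,\alpha)$. Let $m\ge1$ be an integer with $m(m+1)<2N$. For a dense set of $\alpha$-compatible complex structures $J$, there are a real quadratic form $Q$ on $V$ with $dd^cQ=\alpha$ and a holomorphic function $\theta$ on $(V,J)$ such that:*

- *(a) $|\theta|^2e^{-Q}$ is $\Lambda$-periodic;*
- *(b) $\theta$ vanishes to order at least $m$ at $0$;*
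- *(c) the common zeros of $\theta$ and $d\theta$ are isolated.*

**Proof.** *Coordinates.* Let $\delta=\alpha(e_1,f_1)$ be the least positive value of $\alpha$ on $\Lambda\times\Lambda$. By division with remainder, $\alpha(e_1,\cdot)$ and $\alpha(f_1,\cdot)$ map $\Lambda$ into $\delta\mathbb Z$. Hence $\Lambda$ splits $\alpha$-orthogonally as $\langle e_1,f_1\rangle\oplus\langle e',f_2\rangle$, with $\delta'=\alpha(e',f_2)>0$. Since $\alpha(e_1+e',pf_1+qf_2)=p\delta+q\delta'$, minimality gives $\delta\mid\delta'$. Primitivity now gives $\delta=1$, so $\delta'=N$. With $e_2=e'/N$, the vectors $e_1,e_2,f_1,f_2$ form a symplectic basis of $V$, and
$$\Lambda=\langle e_1,\ Ne_2,\ f_1,\ f_2\rangle .$$

Let $Z$ be a symmetric complex $2\times2$ matrix with $Y=\operatorname{Im}Z$ positive definite. Identify $V$ with $\mathbb C^2$ so that $e_1,e_2$ is the standard basis and $f_j=Ze_j$. In the coordinates $z=x+iy$ we have
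$$\alpha=\sum_{j,k}(Y^{-1})_{jk}\,dx_j\wedge dy_k=dd^cQ,\qquad Q(z)=2\pi\,y^TY^{-1}y .$$
So $Z$ defines an $\alpha$-compatible complex structure, which depends continuously on $Z$.

Every compatible $J$ arises in this way. Indeed, $e_1,e_2$ span a Lagrangian plane and so form a complex basis for $J$. In this basis $\alpha=\sum G_{jk}\,dx_j\wedge dy_k$, with $G$ symmetric and positive definite. Write $f_j=Ze_j$. The relations $\alpha(e_j,f_k)=\delta_{jk}$ and $\alpha(f_1,f_2)=0$ then say that $\operatorname{Im}Z=G^{-1}$ and that $\operatorname{Re}Z$ is symmetric.

We take $Z$ such that
$$1,\ Z_{11},\ Z_{12},\ Z_{22},\ \det Z\quad\text{are linearly independent over }\mathbb Q. \tag{1}$$
This excludes only the zero sets of countably many nonzero polynomials, so it leaves a dense set of $J$.

*Properties (a) and (b).* For $j=0,\dots,N-1$, put
$$\theta_j(z)=\sum_{n\in\mathbb Z^2+(0,\,j/N)}\exp\bigl(\pi i\,n^TZn+2\pi i\,n^Tz\bigr).$$
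Since $Y$ is positive definite, these series define entire functions. They are linearly independent, being nonzero Fourier series with disjoint sets of frequencies. Every linear combination $\theta$ has periods $e_1$ and $Ne_2$. Shifting the summation index gives
$$\theta(z+Zk)=\exp\bigl(-\pi i\,k^TZk-2\pi i\,k^Tz\bigr)\,\theta(z)\qquad(k\in\mathbb Z^2).$$
Since $Q(z+Zk)-Q(z)=2\pi k^TYk+4\pi k^Ty$, property (a) follows. These transformation rules make $\theta$ a section of a holomorphic line bundle on $X$, with Hermitian metric $e^{-Q}$ and Chern form $\alpha$.

Property (b) imposes $m(m+1)/2<N$ linear conditions. So some combination $\theta\not\equiv0$ satisfies it.

*Property (c).* Let $D=\sum n_iC_i$ be the zero divisor of $\theta$ in $X$. Consider the homomorphism
$$H_2(X;\mathbb Z)\cong\mathbb Z^6\longrightarrow\mathbb C,\qquad \gamma\longmapsto\int_\gamma dz_1\wedge dz_2 .$$
On the six 2-tori spanned by pairs of basis vectors of $\Lambda$, its values are
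$$N,\quad Z_{12},\quad Z_{22},\quad -NZ_{11},\quad -NZ_{12},\quad \det Z .$$
By (1) its image has rank five, so its kernel $K$ is infinite cyclic.

The form $dz_1\wedge dz_2$ vanishes on complex curves, so every $[C_i]$ lies in $K$. By (F4), the class $[D]\in K$ is Poincaré dual to the primitive class $[\alpha]$. It therefore generates $K$, and $[C_i]=k_i[D]$ with $k_i\in\mathbb Z$. Curves have positive $\alpha$-area, so $k_i\ge1$. Since $\sum n_ik_i=1$, the divisor $D$ is a single curve of multiplicity one. Now (F4) gives (c). ∎

## 4. From the theta function to a ball

**Lemma 2.** *Let $\alpha,m,J,Q,\theta$ be as in Lemma 1, and let $\Omega$ be a constant 2-form such that $\Omega-\alpha$ tames $J$. Then $B(a)$ embeds symplectically into $(X,\Omega)$ whenever $0<a<m-1$.*

**Proof.** We add an exact form to $\Omega$ so that a tiny coordinate ball becomes symplectically large. Fix real numbers $b,c,\kappa$ with
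$$a<b<c<\kappa-1<m-1 .$$
By (c), we can fix $R>0$ such that $\{|z|\le R\}$ embeds in $X$ and $\theta,d\theta$ have no common zero on the sphere $|z|=R$.

Let $0<\rho<\min(1,R)$ be small, and put $\ell=\log\rho^2$. Thus $\ell\to-\infty$ as $\rho\to0$. The letter $C$ denotes constants independent of $\rho$.

*Step 1: a global potential.* Put $h=|\theta|^2e^{-Q}$ and
$$u(z)=\log\bigl(h(z)+h(z+\rho e_1)+h(z+\rho e_2)+\rho^{2m}\bigr).$$
By (a), this is a smooth function on $X$. On $V$, the function $u+Q$ is the logarithm of the sum of the exponentials of
$$Q+m\ell\qquad\text{and}\qquad\log|\theta(z+p)|^2+Q(z)-Q(z+p),\quad p\in\{0,\rho e_1,\rho e_2\}.$$
The difference $Q(z)-Q(z+p)$ is affine in $z$. So these four functions are psh away from the zeros of the three translates of $\theta$. By (F3), $u+Q$ is psh on this dense set, and by continuity it is psh everywhere.

We claim that, for small $\rho$,
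$$u\le m\ell+C\ \text{ on }|z|\le\rho,\qquad\quad u\ge\ell-C\ \text{ on }|z|=R. \tag{2}$$
The first bound follows from (b). For the second, note that $|\theta|+|\partial_1\theta|+|\partial_2\theta|\ge\varepsilon$ on the sphere, for some $\varepsilon>0$. Taylor's formula gives, uniformly on the sphere,
$$\rho\,|\partial_j\theta(z)|\le|\theta(z+\rho e_j)|+|\theta(z)|+C\rho^2 .$$
Hence
$$\varepsilon\rho\le3|\theta(z)|+|\theta(z+\rho e_1)|+|\theta(z+\rho e_2)|+C\rho^2 .$$
For small $\rho$, one of the three values of $|\theta|$ is therefore at least $\varepsilon\rho/6$. This proves (2).

*Step 2: a local potential.* Since $b<c$, there is a smooth increasing convex function $\chi\colon\mathbb R\to\mathbb R$ with $\chi(t)=be^t$ for $t\le0$ and $\chi'\le c$ everywhere. On $|z|\le R$ put
$$v(z)=\chi\bigl(\log|z|^2-\ell\bigr)+\kappa\ell-Q(z).$$
Then
$$v=b|z|^2/\rho^2+\kappa\ell-Q\qquad\text{on }|z|\le\rho. \tag{3}$$
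In particular $v$ is smooth at $0$, and $v+Q$ is psh by (F3). We also have
$$v\ge\kappa\ell-C\ \text{ on }|z|\le\rho,\qquad\quad v\le(\kappa-c)\ell+C\ \text{ on }|z|=R .$$
Compare these bounds with (2). Since $\kappa<m$, $\kappa-c>1$ and $\ell\to-\infty$, for all small $\rho$ we get
$$v>u+1\ \text{ on }|z|\le\rho,\qquad\quad u>v+1\ \text{ on }|z|=R. \tag{4}$$

*Step 3: gluing.* Choose a smooth convex function $\eta$ with $\eta(t)=|t|$ for $|t|\ge1$, and put
$$M(s,t)=\tfrac12\bigl(s+t+\eta(s-t)\bigr).$$
The function $M$ is convex and nondecreasing in each variable. It equals $\max(s,t)$ when $|s-t|\ge1$.

Define $\psi=M(u,v)$ on $|z|\le R$, and $\psi=u$ on the rest of $X$. By (4), $\psi$ is smooth on $X$ and equals $v$ on $|z|\le\rho$. Since $M(u,v)+Q=M(u+Q,v+Q)$, fact (F3) gives $\alpha+dd^c\psi\ge0$ on all of $X$.

For $0\le s\le1$, the closed forms
$$\Omega_s=\Omega+s\,dd^c\psi=(\Omega-\alpha)+(1-s)\alpha+s(\alpha+dd^c\psi)$$
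therefore tame $J$. They are thus symplectic, and they are cohomologous. By (F2), $(X,\Omega)$ is symplectomorphic to $(X,\Omega_1)$.

*Step 4: the ball.* By (3), the embedding $w\mapsto\rho w$ of the unit ball $\{|w|<1\}$ into $X$ pulls $\Omega_1$ back to the constant form
$$\frac b\pi\,\omega_0+\rho^2(\Omega-\alpha).$$
This tends to $\frac b\pi\omega_0$ as $\rho\to0$. By (F1), the unit ball with this form is symplectomorphic to $\bigl(A_\rho\{|w|<1\},\frac b\pi\omega_0\bigr)$, for linear maps $A_\rho\to\mathrm{id}$. For small $\rho$ the latter contains $\bigl(\{|w|^2<a/b\},\frac b\pi\omega_0\bigr)$, which is symplectomorphic to $B(a)$. ∎

## 5. Proof of the Theorem

Choose $\lambda\in(0,1)$ with $a<\lambda\sqrt{2\operatorname{Vol}(X,\omega)}$, and choose $J_0$ compatible with $\omega$.

Rational forms are dense in the six-dimensional space of constant 2-forms. So we can choose rational symplectic forms $\beta_k\to\lambda\omega$, no two of them proportional. Write $\beta_k=t_k\alpha_k$, with $t_k>0$ and $\alpha_k$ primitive integral. The $\alpha_k$ are distinct points of a lattice, so their norms tend to infinity. Hence $t_k\to0$.

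Put
$$N_k=\operatorname{Vol}(X,\alpha_k),\qquad m_k=\bigl\lfloor\sqrt{2N_k}\bigr\rfloor-1 .$$
Then $t_k^2N_k\to\lambda^2\operatorname{Vol}(X,\omega)$. For large $k$ we have $m_k\ge1$ and $m_k(m_k+1)<2N_k$. Moreover,
$$t_k(m_k-1)\longrightarrow\lambda\sqrt{2\operatorname{Vol}(X,\omega)}>a. \tag{5}$$

By (F1), there are linear maps $A_k\to\mathrm{id}$ with $A_k^*(\lambda\omega)=\beta_k$. The complex structure $A_k^{-1}J_0A_k$ is compatible with $\alpha_k$. Within distance $1/k$ of it, choose $J_k$ in the dense set that Lemma 1 provides for $\alpha_k$ and $m_k$. Then
$$J_k\to J_0\qquad\text{and}\qquad\omega-t_k\alpha_k\to(1-\lambda)\omega .$$
Taming is an open condition, so $\omega/t_k-\alpha_k$ tames $J_k$ for large $k$. By (5), we also have $a/t_k<m_k-1$ for large $k$.

Lemma 2 now embeds $B(a/t_k)$ into $(X,\omega/t_k)$. Rescaling, $B(a)$ embeds into $(X,\omega)$. ∎

## 6. Several balls

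The same proof gives the following statement. It was proved in [LMS] except for the product of two equal 2-tori, and in [EV1] in general.

**Proposition.** *If $a_1,\dots,a_r>0$ and $\sum a_j^2/2<\operatorname{Vol}(X,\omega)$, then $B(a_1)\sqcup\dots\sqcup B(a_r)$ embeds symplectically into $(X,\omega)$.*

**Proof.** Put $a=(\sum a_j^2)^{1/2}$, and fix points $p_1,\dots,p_r\in V$ that are distinct modulo $\Lambda$. Follow Section 5, replacing $m_k$ by the numbers
$$m_{k,j}=\bigl\lfloor(a_j/a)\sqrt{2N_k}\bigr\rfloor-1 .$$
For large $k$ we have $a_j/t_k<m_{k,j}-1$ for all $j$, and $\sum_jm_{k,j}(m_{k,j}+1)<2N_k$. The count in Lemma 1 then gives $\theta\not\equiv0$ vanishing to order at least $m_{k,j}$ at each $p_j$. The proofs of (a) and (c) are unchanged.

In Lemma 2, define $u$ with $m=\max_jm_{k,j}$. Take $R$ so small that the closed $R$-balls about the $p_j$ are also disjoint in $X$. The bounds (2) hold about $p_j$, with $m_{k,j}$ in place of $m$. Glue in a local potential at each $p_j$, as in Steps 2 and 3. Step 4 then gives the $r$ disjoint balls. ∎
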